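# The Full λ-Calculus Does $n^{3/2}$ Work in $n$ β-Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of β-steps in the full λ-calculus as a measure of time, and ask how large the polynomial overhead allowed by the invariance thesis has to be. We show that β-reduction gives polynomial speed-ups over the best known algorithms. A fixed term multiplies $d\times d$ matrices, over the Booleans or over $\mathbb F_2$, in $O(d^2)$ steps. Satisfiability of a CNF formula or a branching program with $k$ variables is decided in $2^{2k/3}$ steps, up to a polynomial factor. Both bounds hold for ordinary innermost reduction. Hence $n$ innermost steps cannot be simulated in time $n^{3/2-\varepsilon}$ unless the Strong Exponential Time Hypothesis fails.

We match the exponent $3/2$ in two settings. A nondeterministic machine verifies the result $u$ of any $n$-step reduction of $t$, under any strategy, in time $O((n+|t|+|u|)^{3/2})$. A deterministic machine executes $N$ commands of a strategy that steers a cursor through the term in time $O(N^{3/2}\log N)$. The exponents are optimal under the nondeterministic and the deterministic form of the hypothesis, respectively.

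## 1 Introduction

The natural measure of time in the λ-calculus is the number of β-steps. The invariance thesis of Slot and van Emde Boas [20] accepts such a measure if it is polynomially related to the time of Turing machines. Accattoli and Dal Lago [6] established this for leftmost-outermost reduction. Forster, Kunze and Roth [14] established it, simultaneously with the corresponding statement for space, for the weak call-by-value calculus $\mathsf L$.

A polynomial relation is enough to define $\mathsf P$. To analyse algorithms, one has to know the polynomial. For many strategies the answer is as good as one could hope: $n$ steps from a term $t$ can be executed in time linear in $n$ and in $|t|$. This holds for the usual weak strategies [4] and for forms of strong call-by-value [5] and strong call-by-need [10]. It suggests that, with enough sharing, a β-step is one unit of work. In the same spirit, [14] argues that reduction under abstractions adds no power for implementing algorithms, and asks for a canonical implementation. To our knowledge, no superlinear polynomial lower bound on the overhead of ordinary β-steps was known for any strategy, even a conditional one.

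We show that a β-step can be worth much more than one unit of work, and we determine how much. All machines below are random access machines with words of logarithmic size.

**Definition 1.** Fix a strategy, and consider terms $t$ that it reduces to $\mathsf{true}$ or $\mathsf{false}$, in $n$ steps say. An *evaluator* receives $t$ and returns this Boolean. A *verifier* is a nondeterministic machine that receives $t$ and a Boolean $b$, accepts only if $t\to^* b$, and has an accepting run if the strategy reduces $t$ to $b$. Either has *exponent* $\alpha$ if it needs time $O(n^\alpha|t|^c)$ for some constant $c$.

**Result and Discussion.** A redex is *innermost* if it contains no other redex. Contracting innermost redexes is the textbook strategy known as applicative order. Our first theorem is unconditional.

**Theorem 2 (Speed-up).**

1. There is a closed term that computes the Boolean product of two $d\times d$ matrices in $O(d^2)$ innermost steps. The same holds over $\mathbb F_2$.
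2. From a branching program with $k$ variables and $S$ nodes, one can compute in polynomial time a term that decides its satisfiability in $O(2^{2k/3}S^3)$ innermost steps.

For comparison, the best bound we know of on the exponent of matrix multiplication is $9/4$, in a recent preprint [18]. Our term also works on-line: once it has received one matrix, it multiplies each vector by it in $O(d)$ steps. Machines are conjectured to need time $d^{3-o(1)}$ for $d$ such vectors [15].

The second theorem limits every speed-up of this kind. In a *session*, a strategy moves a cursor through the term, inspects nodes, and contracts redexes wherever it likes. The *length* of the session is the size of the initial term plus the number of commands.

**Theorem 3 (Simulation).**

1. There is a nondeterministic machine that accepts $(t,u)$ only if $t\to^*u$. If $t\to^n u$ by any reduction, it has an accepting run of length $O((n+|t|+|u|)^{3/2})$.
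2. There is a deterministic machine that executes every session of length $N$ on-line in time $O(N^{3/2}\log N)$.

The two theorems meet at the same exponent. We write SETH for the Strong Exponential Time Hypothesis [17] and NSETH for its nondeterministic form [12].

**Theorem 4 (Optimality).** Let $\varepsilon>0$.

1. Under SETH, innermost reduction has no evaluator of exponent $3/2-\varepsilon$, and sessions cannot be executed in time $O(N^{3/2-\varepsilon})$.
2. Every strategy has a verifier of exponent $3/2$. Under NSETH, innermost reduction has no verifier of exponent $3/2-\varepsilon$.

So the linear overhead obtained for particular strategies cannot be extended to the whole calculus unless SETH fails. Under the same hypothesis, reduction under abstractions is polynomially more powerful than $\mathsf L$ (Corollary 15).

Two limitations should be stated. The lower bounds are conditional, although they need the hypotheses only for branching programs, where they are weaker assumptions [2]. Also, a session pays for moving the cursor, so Theorem 3(2) does not give a deterministic evaluator of exponent $3/2$ in the number of β-steps alone.

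**Proof Strategies.** Size explosion is usually treated as an obstacle. Our speed-up uses it. Given a matrix, we build a decision tree with $2^d$ leaves that holds the product with every possible vector. The tree has $O(d)$ parameters. A level is added by calling the previous tree twice with rearranged parameters. This costs $O(d)$ steps, because one step renames a parameter in all leaves at once. A product is then found by walking down the tree.

Theorem 3(1) shows that such renaming is the only source of hidden work. The parts of the terms that matter for the result have linear size, and the total amount of copying among them is linear too. What remains is a sequence of renamings in subtrees, which can be processed in batches of $\sqrt n$.

## 2 Preliminaries

### 2.1 Innermost Reduction

Terms are ordinary, possibly open λ-terms up to renaming of bound variables. The size $|t|$ is the number of nodes of $t$. We write $\to$ for a β-step at any position, and $t\Rightarrow^n u$ if $t$ reduces to $u$ in at most $n$ innermost steps. A variable occurs *in function position* if it is the left child of an application.

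**Lemma 5.**

1. If $t\Rightarrow^n u$, then $C[t]\Rightarrow^n C[u]$ for every context $C$.
2. If some innermost reduction takes $t$ to normal form in exactly $n$ steps, then every maximal innermost reduction of $t$ does.
3. Let $t$ and $u$ be normal. If $u$ is not an abstraction, or $x$ does not occur in function position in $t$, then $t[u/x]$ is normal.

*Proof.* Being innermost depends only on the redex, which gives (1). Distinct innermost redexes are disjoint, so their contractions commute with one step on each side. Now (2) follows by induction on $n$. For (3), a new redex arises only where an abstraction replaces a variable in function position. ∎

It is therefore enough to exhibit one innermost reduction, and we may normalise subterms in any order. We use Lemma 5 without further mention.

### 2.2 Encoding Data

Let $I=\lambda x.x$. The $i$-th letter of an ordered alphabet with $\nu$ letters is encoded as $\lambda y_1\ldots y_\nu.y_i$. The bits $1$ and $0$ are encoded as $\mathsf{true}=\lambda xy.x$ and $\mathsf{false}=\lambda xy.y$. Pairs and lists are
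$$\langle t,u\rangle=\lambda s.\,s\,t\,u,\qquad [a_1,\ldots,a_m]=\lambda z.\lambda f.\,f\,a_1\,(\cdots(f\,a_m\,z)\cdots).$$
A matrix is the list of its rows. We identify data with their encodings. If all components are normal, then
$$\langle t,u\rangle\,\mathsf{true}\Rightarrow^3t,\qquad \langle t,u\rangle\,\mathsf{false}\Rightarrow^3u,\qquad [a_1,\ldots,a_m]\,t\,g\Rightarrow^2 g\,a_1(\cdots(g\,a_m\,t)\cdots).$$

### 2.3 Automaton Products and Branching Programs

**Definition 6.** An *automaton* has states $1,\ldots,w$, an alphabet $\Gamma$ of $\nu$ letters, an output bit $o(q)$ for each state $q$, and a map $\delta_{e,\gamma}$ on states for each bit $e$ and letter $\gamma$. For an $r\times d$ matrix $A$ of bits and a $d\times d$ matrix $B$ over $\Gamma$, put
$$(A\star B)_{ij}=o\big((\delta_{A_{i1},B_{1j}}\circ\cdots\circ\delta_{A_{id},B_{dj}})(1)\big).$$

Take $\Gamma=\{1,0\}$, $w=2$ and $o(q)=q-1$, and let every map except $\delta_{1,1}$ be the identity. If $\delta_{1,1}$ sends both states to $2$, then $\star$ is the Boolean product. If it swaps them, then $\star$ is the product over $\mathbb F_2$.

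A *branching program* is an acyclic graph on nodes $1,\ldots,S$, with edges leading to larger nodes. Node $1$ is the source, node $S-1$ rejects and node $S$ accepts. Every node below $S-1$ tests a variable and has one successor for each value. A CNF formula is a branching program of linear size.

Adding unused variables, we split the variables into three groups $a,b,c$ of $m=\lceil k/3\rceil$ variables each. Let $d=2^mS$. We define an automaton with states $1,\ldots,S$ and letters $(i,\beta)$, where $i$ is a node and $\beta$ is a bit.

- The map $\delta_{e,(i,\beta)}$ fixes every state other than $i$.
- It sends a testing node $i$ to its successor for the value $e\vee\beta$.
- It sends $i=S-1$ to $1$, and it fixes $i=S$.
- The output $o(q)$ is $1$ exactly for $q=S$.

The rows of $A$ are indexed by the assignments to $a$. The columns of $B$ are indexed by the assignments to $b$, each repeated $S$ times. The inner dimension is indexed by pairs $(c,i)$, where $i$ runs through $S,S-1,\ldots,1$ for each assignment $c$. Assignments are taken in lexicographic order.

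The entry $A_{a,(c,i)}$ is the value of the variable tested at $i$ if it belongs to $a$ or $c$, and $0$ otherwise. The entry $B_{(c,i),b}$ is $(i,\beta)$, where $\beta$ is the value of the variable tested at $i$ if it belongs to $b$, and $0$ otherwise.

**Lemma 7.** The branching program is satisfiable if and only if $A\star B$ contains a $1$.

*Proof.* Fix $a,b,c$. The $S$ maps belonging to $c$ are applied in the order $i=1,\ldots,S$. Starting in state $1$, they follow the computation path on $(a,b,c)$. They end in $S$ if it accepts, and return to $1$ if it rejects. They all fix $S$. So the entry at $(a,b)$ is $1$ exactly if some $c$ is accepted. ∎

## 3 Computing Products in the λ-Calculus

### 3.1 The Decision Tree

Fix an automaton and a $d\times d$ matrix $B$. Let $\vec x$ consist of $D=dw$ variables $x_{j,q}$, one for each column $j$ and state $q$, in lexicographic order. For a row index $\ell$ and a bit $e$, let $\vec x^{\,\ell,e}$ be the vector whose $(j,q)$-component is $x_{j,\,\delta_{e,B_{\ell j}}(q)}$. With two free variables $f$ and $z$, define
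$$
\begin{aligned}
T_{d+1}(\vec x)&=f\,x_{1,1}\,(f\,x_{2,1}\,(\cdots(f\,x_{d,1}\,z)\cdots)),\\
T_\ell(\vec x)&=\big\langle T_{\ell+1}(\vec x^{\,\ell,1}),\;T_{\ell+1}(\vec x^{\,\ell,0})\big\rangle,\\
F_\ell&=\lambda\vec x.\,T_\ell(\vec x),\\
\mathsf{Step}_\ell&=\lambda F.\lambda\vec x.\,\big\langle F\,\vec x^{\,\ell,1},\;F\,\vec x^{\,\ell,0}\big\rangle .
\end{aligned}
$$
Applying a term to a vector means applying it to the components in order. Let $\vec o$ have $(j,q)$-component $o(q)$, and let $T=T_1(\vec o)$.

**Lemma 8.**

1. $\mathsf{Step}_\ell\,F_{\ell+1}\Rightarrow^{2D+1}F_\ell$ and $F_1\,\vec o\Rightarrow^{D}T$.
2. Let $(e_1,\ldots,e_d)$ be a row of $A$, and let $(p_1,\ldots,p_d)$ be the corresponding row of $A\star B$. Then $T\,e_1\cdots e_d\Rightarrow^{3d}f\,p_1(\cdots(f\,p_d\,z)\cdots)$.

*Proof.* Each $T_\ell(\vec x)$ is normal, and no $x_{j,q}$ occurs in function position. So applying $F_\ell$ to $D$ normal arguments takes $D$ innermost steps. This gives (1).

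For (2), each bit selects a component in three steps. By induction on $\ell$, the bits $e_1,\ldots,e_\ell$ lead to the instance of $T_{\ell+1}$ whose $(j,q)$-argument is
$$o\big((\delta_{e_1,B_{1j}}\circ\cdots\circ\delta_{e_\ell,B_{\ell j}})(q)\big).$$
Take $\ell=d$ and $q=1$. ∎

### 3.2 The Program

The terms $\mathsf{Step}_\ell$ depend on $B$. We now give one program that builds them from its input. Identify $\Gamma$ with $\{1,\ldots,\nu\}$ and define
$$
\begin{aligned}
W&=\lambda G.\lambda H.\langle G,H\rangle\\
C_\gamma&=\lambda K.\lambda G.\lambda H.\lambda x_1\ldots x_w.\;K\,(G\,x_{\delta_{1,\gamma}(1)}\cdots x_{\delta_{1,\gamma}(w)})\,(H\,x_{\delta_{0,\gamma}(1)}\cdots x_{\delta_{0,\gamma}(w)})\\
\mathsf{cell}&=\lambda y.\;y\,C_1\cdots C_\nu\\
\mathsf{level}&=\lambda y.\lambda F.\;y\,W\,\mathsf{cell}\,F\,F\\
\mathsf{grow}&=\lambda y.\lambda K.\lambda l.\lambda x_1\ldots x_w.\;K\,(\lambda v.\,l\,(f\,x_1\,v))\\
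\mathsf{feed}&=\lambda y.\lambda R.\lambda s.\;R\,(s\;o(1)\cdots o(w))\\
\mathsf{path}&=\lambda e.\lambda R.\lambda s.\;R\,(s\,e)\\
\mathsf{tree}(B)&=B\;I\;\mathsf{feed}\;\big(B\;(B\;(\lambda l.\,l\,z)\;\mathsf{grow}\;I)\;\mathsf{level}\big)\\
\mathsf{Prod}&=\lambda B.\lambda A.\lambda z'.\lambda f'.\;A\;z'\;\big(\lambda y.\,f'\,(\lambda z.\lambda f.\;y\;I\;\mathsf{path}\;\mathsf{tree}(B))\big).
\end{aligned}
$$
The variables $z$ and $f$ in $\mathsf{tree}(B)$ are bound in $\mathsf{Prod}$. Every application has a variable at its head, so $\mathsf{Prod}$ is closed and normal. Its size is $O(w\nu)$.

**Theorem 9.** $\mathsf{Prod}\,B$ reduces in $O(d^2(w+\nu))$ innermost steps to a normal form $P_B$. For every matrix $A$ with $r$ rows, $P_B\,A\Rightarrow^{3+r(6d+4)}A\star B$.

*Proof.* The first step substitutes the matrix for $B$. We normalise $\mathsf{tree}(B)$ from the inside.

*The leaf.* Let $\vec x_1,\vec x_2,\ldots$ be blocks of $w$ variables, and put
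$$K_j=\lambda l.\lambda\vec x_1\ldots\vec x_j.\;l\,(f\,x_{1,1}(\cdots(f\,x_{j,1}\,z)\cdots)).$$
Then $K_0=\lambda l.\,l\,z$, and for every normal $y$,
$$\mathsf{grow}\;y\;K_j\;\Rightarrow^2\;\lambda l.\lambda x_1\ldots x_w.\,K_j\,(\lambda v.\,l\,(f\,x_1\,v))\;\Rightarrow^2\;K_{j+1}.$$
Since $B$ is a list of length $d$, we get $B\,K_0\,\mathsf{grow}\,I\Rightarrow^{4d+4}F_{d+1}$.

*The levels.* For a word $\eta=\gamma_1\cdots\gamma_j$, put
$$W_\eta=\lambda G.\lambda H.\lambda\vec x_1\ldots\vec x_j.\,\langle G\,\vec y^{\,1},\,H\,\vec y^{\,0}\rangle,$$
where $\vec y^{\,e}$ has $(i,q)$-component $x_{i,\,\delta_{e,\gamma_i}(q)}$. For the empty word this is $W$. We have
$$\mathsf{cell}\;\gamma\;W_\eta\Rightarrow^{\nu+1}C_\gamma\,W_\eta\Rightarrow^3W_{\gamma\eta}.$$
The last two steps substitute applications for $G$ and $H$, and so create no redex.

If $\eta$ is row $\ell$ of $B$, it follows that
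$$\mathsf{level}\;\eta\Rightarrow^{O(d\nu)}\lambda F.\,W_\eta\,F\,F\Rightarrow^2\mathsf{Step}_\ell .$$
By Lemma 8(1),
$$B\;F_{d+1}\;\mathsf{level}\;\Rightarrow^{O(d^2\nu)}\;\mathsf{Step}_1(\cdots(\mathsf{Step}_d\,F_{d+1})\cdots)\;\Rightarrow^{d(2D+1)}\;F_1 .$$

*The arguments.* For normal $y$ and $\vec u$, we have
$$\mathsf{feed}\;y\;(\lambda s.\,s\,\vec u)\Rightarrow^3\lambda s.\,s\;o(1)\cdots o(w)\;\vec u.$$
Hence $B\,I\,\mathsf{feed}\Rightarrow^{3d+2}\lambda s.\,s\,\vec o$. Applying this to $F_1$ gives $T$ in $D+1$ steps. Thus
$$P_B=\lambda A.\lambda z'.\lambda f'.\;A\;z'\;\big(\lambda y.\,f'\,(\lambda z.\lambda f.\;y\;I\;\mathsf{path}\;T)\big).$$

*The rows.* Three steps from $P_B\,A$ place a copy of the abstraction $\lambda y.f'(\cdots)$ in front of each row of $A$. For a row $[e_1,\ldots,e_d]$, one step substitutes it for $y$. As with $\mathsf{feed}$,
$$[e_1,\ldots,e_d]\;I\;\mathsf{path}\Rightarrow^{3d+2}\lambda s.\,s\,e_1\cdots e_d.$$
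One further step and Lemma 8(2) produce the corresponding row of $A\star B$. This is $6d+4$ steps per row. ∎

### 3.3 Satisfiability

The matrices of Lemma 7 are exponentially large, but small terms generate them.

**Theorem 10.** From a branching program with $k$ variables and $S$ nodes, one can compute in polynomial time a closed term that reduces in $O(2^{2k/3}S^3)$ innermost steps to $\mathsf{true}$ if the program is satisfiable, and to $\mathsf{false}$ otherwise.

*Proof.* For closed normal terms $u,v$, write
$$\textstyle\bigoplus_{y=u,v}E\;=\;\big(\lambda X.\lambda z.\lambda f.\;X\,u\,(X\,v\,z\,f)\,f\big)\,(\lambda y.E).$$
Suppose that $E$ normalises to a list $L$ in which $y$ does not occur in function position. Then seven further innermost steps produce the concatenation of $L[u/y]$ and $L[v/y]$: one step for $X$, and three for each of its two calls.

Let $\bigoplus_a$ abbreviate $m$ nested operators for the variables of $a$, each ranging over $\mathsf{false},\mathsf{true}$. Define $\bigoplus_c$ likewise. Let $e_i$ be the variable tested at node $i$ if it belongs to $a$ or $c$, and $\mathsf{false}$ otherwise. Put
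$$A^*=\textstyle\bigoplus_a\big[\,\bigoplus_c[e_S,\ldots,e_1]\,\big],\qquad B^*=\bigoplus_c[R_S,\ldots,R_1],\qquad R_i=\bigoplus_b[y_i,\ldots,y_i].$$
In $R_i$, the list has $S$ entries, and each variable of $b$ ranges over the two letters $(i,0),(i,1)$. The entry $y_i$ is the variable tested at $i$ if it belongs to $b$, and the letter $(i,0)$ otherwise.

The variables of $a,b,c$ occur only as list entries. So $A^*$ and $B^*$ normalise in $O(Sm)$ steps to the matrices of Lemma 7.

Finally, put
$$\mathsf{or}=\lambda e.\lambda y.\,e\;\mathsf{true}\;y,\qquad \mathsf{any}=\lambda M.\,M\;\mathsf{false}\;(\lambda x.\lambda y.\;x\;\mathsf{false}\;\mathsf{or}\;\mathsf{true}\;y).$$
On two Booleans, $\mathsf{or}$ returns their disjunction in four steps. Hence $\mathsf{any}$ computes the disjunction of a matrix in a constant number of steps per entry.

The required term is $\mathsf{any}\,(\mathsf{Prod}\,B^*A^*)$. It has polynomial size and is correct by Lemma 7. By Theorem 9, with $w=S$, $\nu=2S$ and $d=2^mS$, it takes $O(d^2S)=O(2^{2k/3}S^3)$ steps. ∎

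## 4 Simulating the λ-Calculus with Random Access Machines

### 4.1 Forests with Named Leaves

Consider forests of binary trees whose leaves carry names, with the following operations:

- create a node, or delete an isolated node;
- cut an edge, or link a root below a node of another tree;
- $\mathsf{ask}(v)$, which returns the name of the leaf $v$;
- $\mathsf{rename}(v,x,y)$, which gives the name $y$ to all leaves named $x$ in the subtree of $v$.

**Lemma 11.** A sequence of $q$ operations on an initially empty forest, given in advance and using names of magnitude $O(q)$, can be executed in time $O(q^{3/2})$.

*Proof.* We work in rounds of $b=\lceil\sqrt q\rceil$ operations. At the start of a round, mark the nodes that it mentions, including both ends of each edge that it cuts or links. Trees without a marked node are unaffected and are ignored.

Removing all edges incident with marked nodes divides the other trees into $O(b)$ connected *pieces*. Each marked node, including one created during the round, is a piece by itself. We maintain the forest obtained by contracting the pieces. Throughout the round, the subtree of a marked node is a union of pieces.

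The round mentions $O(b)$ names. For each piece and each such name, keep a linked list of the leaves in the piece that currently have this name. These $O(b^2)$ lists are set up in time $O(q)$. The names of marked leaves are also stored directly.

A renaming traverses the pieces below $v$ and concatenates two lists in each, in time $O(b)$. The other operations take no longer. At the end of the round, the names are written back in time $O(q)$. Each of the $O(\sqrt q)$ rounds thus takes time $O(q)$. ∎

### 4.2 Slices

A *slice* of a term is a set of its positions that is closed under taking ancestors. Its *weight* $\|X\|$ is the number of its positions that hold an abstraction or an application.

Let $t=M_0\to\cdots\to M_n=u$. We define slices $X_i$ of $M_i$ backwards, starting with the set $X_n$ of all positions of $u$. Suppose that $M_i\to M_{i+1}$ contracts $(\lambda x.P)\,Q$ at position $p$.

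If $p\notin X_{i+1}$, we call the step *idle* and put $X_i=X_{i+1}$. The two terms agree on this slice.

Otherwise, let $m\ge0$ be the number of copies of $Q$ in $P[Q/x]$ whose roots lie in $X_{i+1}$. On these copies, $X_{i+1}$ traces nonempty slices $Y_1,\ldots,Y_m$ of $Q$. The slice $X_i$ consists of:

- the positions of $X_{i+1}$ outside the subtree at $p$;
- the application and the abstraction of the redex;
- the positions of $P$ whose images lie in $X_{i+1}$, where the image of an occurrence of $x$ is the root of its copy of $Q$;
- the slice $Y=Y_1\cup\cdots\cup Y_m$ of $Q$.

The *overlap* of the step is $\omega_i=\sum_j\|Y_j\|-\|Y\|\geq 0$. Idle steps have overlap $0$. If $Q$ is not a variable, then $m\le\omega_i+1$, because every $Y_j$ contains the root of $Q$.

**Lemma 12.** $\sum_i\omega_i\le 2n+|u|$.

*Proof.* A step that is not idle satisfies $\|X_i\|=\|X_{i+1}\|+2-\omega_i$. An idle step leaves the weight unchanged. Summing gives $0\le\|X_0\|\le|u|+2n-\sum_i\omega_i$. ∎

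### 4.3 The Verifying Machine

**Theorem 13.** There is a nondeterministic machine that accepts $(t,u)$ only if $t\to^*u$, and that accepts in time $O((n+|t|+|u|)^{3/2})$ whenever $t\to^nu$.

*Proof.* We first describe an algorithm in terms of the operations of Section 4.1.

A *partial term* may have leaves with the reserved name $\bot$. It *approximates* a term if it is obtained from that term by replacing some subterms by $\bot$. The algorithm stores a partial term $Z$, initially $t$. All abstractions of $Z$ have distinct names, which differ from the free variables of $t$.

The auxiliary procedure $\mathsf{split}(Q)$ turns a tree into two disjoint trees that both approximate it. It nondeterministically returns $(Q,\bot)$, returns $(\bot,Q)$, or duplicates the root as follows.

- For a leaf, it asks for the name and creates a second leaf with that name.
- For an application, it splits both children and assembles two applications.
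- For an abstraction $\lambda y$, it splits the body and assembles two abstractions. The second gets a fresh name $y'$, and $y$ is renamed to $y'$ below it.

Each recursive call uses $O(1)$ operations, and the abstractions keep distinct names.

In one *move*, the algorithm guesses a redex $(\lambda x.P)\,Q$ of $Z$ and does one of two things.

- **Rename.** If $Q$ is a leaf, ask for its name $y$, rename $x$ to $y$ in $P$, and delete $Q$.
- **Copy.** Guess $m\ge0$ distinct leaves, and check that each has name $x$. Cut $Q$ into $m$ trees by $m-1$ splits, or delete it node by node if $m=0$. Replace the chosen leaves by these trees. Rename $x$ to $\bot$ in $P$.

In both cases the redex is then replaced by the modified $P$. At any time, the algorithm may stop and compare $Z$ with $u$, which takes $O(|u|)$ operations. It accepts if they are equal up to the names of bound variables.

*Soundness.* We claim that $Z$ always approximates a reduct of $t$. A redex of $Z$ is a redex of that reduct at the same position. All leaves named $x$ lie in $P$, and no capture can occur because binder names are distinct. So a move yields an approximation of the result of contracting this redex. Since $u$ contains no $\bot$, acceptance implies $t\to^*u$.

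*Completeness.* Given a reduction of length $n$, take the slices of Section 4.2. We choose moves so that, after $i$ steps, $Z$ agrees with $M_i$ on $X_i$, including the binders of variables. Idle steps need no move.

For any other step, the redex is present in $Z$. If $m\ge1$ and its argument in $M_i$ is a variable, use Rename. Otherwise use Copy, with the $m$ occurrences of $x$ in $X_i$.

The $j$-th split separates $Y_j$ from $U_j=Y_{j+1}\cup\cdots\cup Y_m$, and the next split continues with the second tree. It duplicates exactly the nodes of $Y_j\cap U_j$. At any other node it hands the whole subtree to the side that needs it, or to either side if neither does. The $j$-th resulting tree thus retains $Y_j$, and the invariant is preserved. At the end, $Z=u$.

The $j$-th split makes at most $1+2\|Y_j\cap U_j\|$ calls. With $U_0=Y$ and $U_m=\emptyset$,
$$\sum_{j=1}^m\|Y_j\cap U_j\|=\sum_{j=1}^m\big(\|Y_j\|+\|U_j\|-\|U_{j-1}\|\big)=\omega_i .$$
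So the move uses $O(1+\omega_i)$ operations, apart from deletions, which we charge to the creation of the deleted nodes. By Lemma 12, the entire run uses $q=O(n+|t|+|u|)$ operations.

*Implementation.* The machine runs this algorithm while maintaining only the tree pointers and the binder names. It guesses the answer to every $\mathsf{ask}$ and records the operations, in time $O(q)$. If this run accepts, it executes the recorded sequence by Lemma 11 and rejects at the first wrongly guessed answer. Up to that point the sequence belongs to a genuine run, so all its operations are legal. If every answer is right, it accepts. The total time is $O(q^{3/2})$. ∎

### 4.4 The Cursor Machine

A session starts with the cursor on the root of a term $t$. There are three kinds of commands:

- move to the parent or to a child;
- report the constructor under the cursor and, for a bound variable, its binder;
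- contract the redex under the cursor, leaving the cursor on the result.

Each command must be executed before the next is revealed.

**Theorem 14.** Sessions of length $N$ can be executed deterministically in time $O(N^{3/2}\log N)$.

*Proof.* We may assume that $N$ is known, since otherwise we can restart with a doubled estimate.

*Representation.* We use immutable nodes $v$ and closures $c$:
$$v::=x\mid c\,c'\mid\lambda x.c,\qquad c::=v[\sigma].$$
Here $\sigma$ is a list of *entries* $(x\mapsto v)$. A closure denotes the term of its node with these capture-avoiding substitutions applied from left to right. We write $v[\sigma]\cdot\tau$ for $v[\sigma\tau]$.

*Opening* a closure $v[\sigma]$ returns a node denoting the same term.

- If $v=c\,c'$, return $(c\cdot\sigma)\,(c'\cdot\sigma)$.
- If $v=\lambda x.c$, return $\lambda x'.\,\big(c\cdot(x\mapsto x')\cdot\sigma\big)$ for a globally fresh $x'$.
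- If $v$ is a variable, *scan* $\sigma$ from the left. An entry mapping the current variable to a variable changes the current variable. An entry mapping it to a compound node $v'$ stops the scan, and we open $v'[\sigma']$ by one of the first two cases, where $\sigma'$ is the rest of the list. If the scan never stops, return the final variable.

The machine holds the opened node under the cursor and a stack describing the path to the root. Moving down pushes the binder or the sibling closure and opens the child. Moving up pops the stack and builds a new parent. To contract $c\,c'$, the machine opens $c$ to $\lambda x.c_0$, opens $c'$ to $v'$, and then opens $c_0\cdot(x\mapsto v')$.

The binders on the path received their names in different openings. These names are therefore distinct, and the name of a variable identifies its binder. Each command needs $O(1)$ scans, suffixes and concatenations of lists.

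*Lists are short.* Give variables rank $0$. Give each new compound node, and each entry created by a contraction, a rank larger than all earlier ones. The entry $(x\mapsto x')$ created when an abstraction is opened receives the rank of that abstraction node. The following properties are preserved:

- an entry has larger rank than its value;
- a compound node has larger rank than the nodes and entries of its child closures;
- in a closure, the ranks of the node and of the entries increase strictly from left to right.

Indeed, when a compound node $v$ is opened under $\sigma$, the entries of a child rank below $v$ and those of $\sigma$ rank above $v$. A new renaming fits between them. When a scan stops at $v'$, all entries of $\sigma'$ rank above $v'$. There are $O(N)$ ranks, so every list has $O(N)$ entries.

*List operations.* Store a list as a sequence of shared blocks of at most $b=\lceil\sqrt N\rceil$ entries, such that any two adjacent blocks together have more than $b$ entries. A list then has $O(\sqrt N)$ blocks.

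Each block has a search tree. For every variable on a left-hand side, it records the result of scanning the block from that variable: either a variable or the position where the scan stops. Processing the entries from right to left builds this tree in time $O(b\log N)$.

A scan makes one search per block. A suffix or concatenation copies $O(\sqrt N)$ block pointers and rebuilds $O(1)$ blocks at the boundary, merging neighbours that have become too small. Each command thus takes time $O(\sqrt N\log N)$. ∎

## 5 The Exponent 3/2 is Optimal

Theorem 2 follows from Theorems 9 and 10, and Theorem 3 consists of Theorems 13 and 14. It remains to prove Theorem 4.

SETH [17] states that for every $\delta>0$ there is a clause width for which satisfiability of CNF formulas with $k$ variables cannot be decided in time $O(2^{(1-\delta)k})$. NSETH [12] states the same for nondeterministic machines that accept the unsatisfiable formulas. Each excludes the corresponding algorithms for branching programs with time $2^{(1-\delta)k}\,\mathrm{poly}(S+k)$. This is all we use.

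*Proof of Theorem 4.* We may assume $\varepsilon\le1/2$. Given a branching program, construct the term of Theorem 10. An evaluator of exponent $3/2-\varepsilon$ determines its value in time
$$\big(2^{2k/3}\big)^{3/2-\varepsilon}\,\mathrm{poly}(S+k)=2^{(1-2\varepsilon/3)k}\,\mathrm{poly}(S+k),$$
which contradicts SETH. A verifier of that exponent, run with the Boolean $\mathsf{false}$, accepts exactly the unsatisfiable programs within the same bound. This contradicts NSETH. Theorem 13 provides a verifier of exponent $3/2$ for every strategy.

For sessions, write out the matrices of Lemma 7. Let $\vec e_1,\ldots,\vec e_r$ be the rows of $A$, let $g$ be a variable, and start from
$$\big(\lambda y.\;g\,(y\,\vec e_1)\cdots(y\,\vec e_r)\big)\;\big(\mathsf{Step}_1(\cdots(\mathsf{Step}_d\,F_{d+1})\cdots)\;\vec o\,\big).$$
This term has size $O(d^2S)$.

First reduce the argument to $T$ as in Lemma 8(1). At each level, the cursor passes $D$ binders, walks down two chains of $D$ applications, and contracts their redexes on the way back. This takes $O(D)$ commands per level, as does the application to $\vec o$.

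Next contract the outer redex. For each row, walk down its $d$ applications, perform the contractions of Lemma 8(2) on the way back, and read the $d$ resulting Booleans. This takes $O(d)$ commands per row.

The session has length $O(d^2S)=O(2^{2k/3}S^3)$, can be generated in time proportional to its length, and reveals $A\star B$. Executing it in time $O(N^{3/2-\varepsilon})$ again contradicts SETH. ∎

**Corollary 15.** Assume SETH, let $\delta>0$, and take any strategy with an evaluator of exponent $1$, such as that of $\mathsf L$. Then CNF formulas cannot be translated in polynomial time into terms that decide their satisfiability in $2^{(1-\delta)k}\,\mathrm{poly}$ steps of this strategy. For innermost reduction such a translation exists with $\delta=1/3$.

*Proof.* Composing the translation with the evaluator would refute SETH. For $\mathsf L$, the heap machine of [14] simulates $n$ steps by $4n+2$ transitions, each of which takes time polynomial in $|t|$ on a random access machine. The last claim is Theorem 10. ∎

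## 6 Related and Future Work

The search for machines with low overhead is surveyed in [3]. Linear overhead has been obtained for a growing list of strategies [4, 5, 10], including a strategy for cut elimination in linear logic [8]. These results rest on the subterm property: only subterms of the initial term are duplicated. Its central role is discussed in [7]. Innermost reduction lacks this property, since it normalises a function body before copying it. The strong call-by-value strategy of [5] does not do so, which is why its linear overhead is consistent with Theorem 4. The machines of Section 4 do not need the subterm property.

Asperti and Mairson [9] showed that steps which contract a whole family of redexes can hide non-elementary work. Our steps each contract a single redex.

Several ingredients are borrowed.

- Encoding satisfiability by splitting the variables into groups follows Williams [21]. Branching programs were proposed as a source of fine-grained hardness in [2].
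- The tree $T$ is a non-linear grammar-compressed tree in the sense of [11].
- Backward slicing of reductions is due to Field and Tip [13] and was developed for functional programs in [19].
- The cursor machine combines explicit substitutions with composition [1] and Huet's zipper [16].
- Batching operations in rounds of square-root length is a standard technique for data structures.

The main remaining question is whether the exponent $3/2$ can be reached by a deterministic evaluator that is charged for β-steps only, for innermost reduction or for all strategies. It would also be interesting to know which problems admit the speed-up. We have it for matrix products and for search with a branching-program predicate, but not for general circuits. A polynomial speed-up of all deterministic computations would, by the time hierarchy theorem, give an unconditional lower bound on the overhead.
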